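\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{#1.} {\itshape #2}\par\medskip}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{Synchronization Thresholds and Maximum Lyapunov Exponents of
Long Range Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the relation between the synchronization threshold $p_c$ and the
maximum Lyapunov exponent $\lambda$ for almost every one dimensional Boolean
cellular automaton of large range $r$. It is $p_c=1-[\kappa+o(1)]e^{-\lambda}$,
where $\kappa>1$ is the critical point of a directed percolation process in
continuous space. The relation is proved for a fixed deterministic rule and
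holds along all of its trajectories. The rescaled distance between the replicas
converges to the order parameter of the same process. For totalistic rules we
prove that $1-p_c$ is almost always of order $1/r$, up to a factor $\ln^2r$.
It is of order $e^{-\lambda}$ whenever every neighborhood is sensitive to a
positive fraction of the inputs.
\end{abstract}

\maketitle

Two replicas of a cellular automaton (CA) can be made to synchronize by forcing
them to agree, at each time step, on a random fraction $p$ of the
sites~\cite{MZ,BR}. Bagnoli and Rechtman~\cite{BR} simulated the totalistic
rules with four to six inputs. They observed that the threshold $p_c$ is
correlated with the maximum Lyapunov exponent (MLE) $\lambda$ of
Ref.~\cite{BRR}, and that the transition resembles directed percolation (DP).
Here we prove an asymptotically exact relation between $p_c$, $\lambda$ and DP
for almost all Boolean rules of large range, together with two sided bounds for
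totalistic rules.

The prototype is a chaotic map that drives a copy of itself with strength $p$.
A small difference is multiplied by about $(1-p)e^{\lambda}$ per step, so
that~\cite{PG}
\begin{equation}\label{map}
 p_c=1-e^{-\lambda}.
\end{equation}
For CA, Ref.~\cite{BR} linearized the rule, replaced its derivatives by random
variables, and proposed $p_c\simeq1-k[1-q_c(k)]e^{-\lambda}$. Here $k$ is a free
parameter and $q_c(k)$ is the threshold of the diluted XOR of $k$ inputs. The
dependence of $p_c$ on the range was later studied numerically~\cite{BRE}. There
are rigorous results on the tangent dynamics~\cite{BG}, including the Lyapunov
spectra of affine rules~\cite{RB}, but they do not concern the threshold.
Damage spreading maps exactly onto DP when a new random rule is drawn at every
site and time~\cite{Derrida,NR}. We know of no corresponding theorem for a
single nonlinear rule. In that case one table is used everywhere, the
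statistics of the trajectory are unknown, and defects can cancel each other.

Our main result is that, for all but a fraction $\exp(-r^{1/3})$ of the
$2^{2^r}$ rules of large range $r$, and uniformly over their trajectories,
\begin{equation}\label{main}
 \lambda=\ln(r/2)+o(1),\qquad p_c=1-[\kappa+o(1)]\,e^{-\lambda}.
\end{equation}
The constant $\kappa$ is a percolation threshold that does not depend on the
rule, and $1.19\le\kappa\le3\ln4$. Thus the form proposed in Ref.~\cite{BR} is
right for these rules, with no parameter left to fit, and Eq.~\eqref{map} is
not.

We first isolate a property of the Boolean derivatives that fixes the MLE, and
show that almost all rules have it. We then define the coupling and the limiting
percolation process, and bound the damage from both sides by that process.
Totalistic rules need a different argument, which we give last.

A CA of range $r$ acts on $\x\in\{0,1\}^{\Z}$ by
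$F(\x)_i=f(x_i,\dots,x_{i+r-1})$. Its Jacobian is
\[
 J_{ij}(\x)=F(\x)_i\oplus F(\x\oplus\mathbf e_j)_i ,
\]
where $\oplus$ is the sum modulo two and $\mathbf e_j$ has a single one, at site
$j$. The MLE of a trajectory $\x(t)$ is
\[
 \lambda=\limsup_{T\to\infty}\frac1T
 \ln\bigl\|J(\x(T-1))\cdots J(\x(0))\bigr\| ,
\]
with the ordinary matrix product and the Euclidean operator norm. The product
has at most $rT$ nonzero entries in each row and column, so the largest row sum
or column sum gives the same $\lambda$.

Let $B_{ij}=1$ for $0\le j-i<r$ and $B_{ij}=0$ otherwise. In analogy with
quasirandom graphs~\cite{CGW}, we call a rule
\emph{$(\mu,\epsilon)$-quasirandom} if
\begin{equation}\label{qr}
 \|J(\x)-\mu B\|\le\epsilon r\qquad\text{for every }\x .
\end{equation}
Only first derivatives enter this condition. It makes the mean field estimate
$\lambda\simeq\ln(r\mu)$ of Refs.~\cite{BR,BRR} asymptotically exact: if
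$\delta=(2\epsilon^2)^{1/3}<\mu/2$, every trajectory satisfies
\begin{equation}\label{mle}
 (\mu-2\delta)\,r\le e^{\lambda}\le(\mu+\epsilon)\,r .
\end{equation}
The upper bound follows from $\|B\|=r$. For the lower bound, call a site poor at
time $t$ if its column in $J(\x(t))$ has sum less than $(\mu-\delta)r$. Any $r$
consecutive columns meet the band in fewer than $2r$ rows. Applying
$(J-\mu B)^{\top}$ to the indicator of these rows shows that at most
$2r(\epsilon r)^2/(\delta r)^2=\delta r$ of the columns are poor. A site that is
not poor is therefore linked to at least $(\mu-2\delta)r$ sites that are not
poor at the next time. Counting paths gives Eq.~\eqref{mle}. The same bounds
hold for the growth of a single defect placed at any site that is not poor.

\claim{Theorem 1}{For large $r$, all but a fraction $\exp(-r^{1/3})$ of the
rules of range $r$ are $(1/2,\,9r^{-1/6})$-quasirandom.}

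\emph{Proof.} For a random rule, the signs $\sigma(w)=(-1)^{f(w)}$ of the words
$w$ of length $r$ are independent and fair. We use Hoeffding's inequality
$\Pr(|\sum_w c_w\sigma(w)|>\tau)\le2\exp(-\tau^2/2\sum_w c_w^2)$~\cite{V}.
Let $w_i=(x_i,\dots,x_{i+r-1})$, and let $w^{(k)}$ be $w$ with letter $k$
flipped, $0\le k<r$. Inside the band,
$J_{ij}-1/2=-\sigma(w_i)\sigma(w_i^{(j-i)})/2$, and the row signs $\sigma(w_i)$
do not affect the norm. Cut the rows into groups of $r$. Each column meets at
most two groups, so
\begin{equation}\label{blocks}
 \|J-B/2\|^2\le\tfrac12\max\|G\|^2 .
\end{equation}
Here $G$ is the $r\times2r$ matrix with entries $\sigma(w_i^{(j-i)})$ in the
band and zero outside, and the maximum is over the $4^r$ configurations of $2r$
sites.

A word may occur in many entries of $G$, though only once in each row. Put
$P=\lceil r^{1/3}\rceil$. Call a word repetitive if, for some $1\le d\le P$, at
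most two of its pairs of letters at distance $d$ disagree. There are at most
$P2^Pr^2$ such words. If rows $i$ and $i+d$ contain a common word, then $w_i$
and $w_{i+d}$ differ in at most two letters, so $w_i$ is repetitive if $d\le P$.
Split $G$ into the rows $G'$ for which $w_i$ is not repetitive and the remaining
rows $G''$.

In $G'$ each word occurs at most $r/P+1\le2r/P$ times. For unit vectors $v,v'$
the Cauchy--Schwarz inequality then gives $v^{\top}G'v'=\sum_wc_w\sigma(w)$ with
$\sum_wc_w^2\le2r/P$. Hence $|v^{\top}G'v'|>6r/\sqrt P$ has probability at most
$2e^{-9r}$. The unit sphere in dimension $n$ has a $1/4$-net of at most $9^n$
points, and the norm of a matrix is at most twice the maximum of its bilinear
form on two such nets~\cite{V}. Since $4^r9^{3r}<e^{8r}$, we get
$\|G'\|\le12r^{5/6}$ for all configurations, except with probability $2e^{-r}$.

The scalar product of two rows of $G''$ at distance $d\ge1$ has the form
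$\sum_{k<r-d}\sigma(w^{(k+d)})\sigma(\tilde w^{(k)})$ with $w,\tilde w$
repetitive. In at most one term are the two words equal. Every other term shares
a word with at most two terms. These terms can therefore be divided into three
classes, each consisting of independent fair signs. Thus all the scalar products
are at most $1+9\sqrt{rP}$ in modulus, except with probability
$6r(P2^Pr^2)^2e^{-9P/2}$. The absolute row sums of $G''G''^{\top}$ then give
$\|G''\|^2\le r+r(1+9\sqrt{rP})\le10r^{5/3}$ for large $r$.

Altogether $\|G\|^2\le154r^{5/3}$, and Eq.~\eqref{blocks} gives the claim. The
two exceptional probabilities add up to less than $\exp(-r^{1/3})$. \done

Nonlinear quasirandom rules exist for every $0<\mu\le1/2$. For even $r$, take
$f=\bigoplus_kg_k(x_{2k},x_{2k+1})$, where the table entries of the $g_k$ are
independently one with probability $\rho$, and $2\rho(1-\rho)=\mu$. Then
$J_{ij}$ depends only on $j-i$ and $(x_{j-1},x_j,x_{j+1})$. So $J-\mu B$ is a
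sum of eight Toeplitz matrices, each multiplied by a diagonal projection. Their
symbols are trigonometric polynomials with bounded centered coefficients, which
are independent within each parity class. Hoeffding's inequality at $r^2$
equally spaced points gives $\epsilon=O(\sqrt{\ln r/r})$ with probability
tending to one.

We now introduce the coupling of Ref.~\cite{BR}. The driver evolves freely,
$\x(t+1)=F(\x(t))$. Independently at each site and time, $y_i(t+1)$ equals
$x_i(t+1)$ with probability $p$ and $F(\y(t))_i$ with probability $q=1-p$. We
take $\y(0)$ uniformly random and $\x(0)$ \emph{arbitrary}. Our bounds are
uniform in $\x(0)$, so they also cover an independent random driver. Define
\[
 U(t+1)=\{i:F(\x(t))_i\ne F(\y(t))_i\},\qquad U(0)=\Z .
\]
The damage $\z(t)=\x(t)\oplus\y(t)$ is obtained by keeping each site of $U(t)$
with probability $q$, or $1/2$ when $t=0$. Let $h(p)$ be the expected density of
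damage on $N$ sites, as $N\to\infty$ and then $t\to\infty$. These limits need
not exist for every driver, and each statement about $h$ refers to both the
upper and the lower limit. Since $h$ need not be monotone, we define $p_c$ as
the smallest value above which $h$ vanishes identically.

The limiting process is the following. Fix $0<\mu\le1/2$ and put
\[
 \nu=2\mu,\qquad \phi(k)=1-(1-\nu)^k,\qquad\phi(0)=0 .
\]
Let $\Pi_0$ be a Poisson process of intensity $a/\nu$ on the real line. Given
$\Pi_t$, let $\Pi_{t+1}$ be a Poisson process with intensity
$(a/\nu)\,\phi(|\Pi_t\cap[v,v+1]|)$ at the point $v$. These are the wet points
of a DP problem in which every row is a Poisson process and bonds within range
are open with probability $\nu$. The parameter $a$ is the mean number of open
bonds leaving a point. Since $\phi(k)/2$ is the probability that $k$ independent
bits of mean $\mu$ have odd sum, this is a continuum version of model $A$ of
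Ref.~\cite{BR}.

Because $\phi$ is nondecreasing and at most one,
$\theta_t(a)=\E\,\phi(|\Pi_t\cap[0,1]|)$ is nondecreasing in $a$ and
nonincreasing in $t$. We set
\[
 \theta(a)=\lim_{t\to\infty}\theta_t(a),\qquad
 \kappa=\kappa(\mu)=\sup\{a:\theta(a)=0\}.
\]
We show further on that $\theta(a)\to\theta(\infty)=1$ as $a\to\infty$, and that
\begin{equation}\label{kappa}
 1<\kappa(\mu)\le3\ln4,\qquad\kappa(1/2)\ge1.19,\qquad
 \lim_{\mu\to0}\kappa(\mu)=1 .
\end{equation}

\claim{Theorem 2}{Fix $0<\mu\le1/2$ and $\eta>0$. If $r$ is large enough and
$\epsilon$ is small enough, then for every $(\mu,\epsilon)$-quasirandom rule and
every driver
\begin{align*}
 h(p)&=0\quad\text{for }\ p\ge1-(\kappa-\eta)e^{-\lambda},\\
 h(p)&>0\quad\text{for }\
 (\kappa+\eta)e^{-\lambda}\le p\le1-(\kappa+\eta)e^{-\lambda}.
\end{align*}
Moreover, let $r\to\infty$, $\epsilon\to0$, $rp\to\infty$ and
$(1-p)e^{\lambda}\to a$, where $a>0$ is a continuity point of $\theta$ or
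$a=\infty$. Then $2h(p)/(1-p)\to\theta(a)$.}

Equation~\eqref{main}, with $\kappa=\kappa(1/2)$, follows from Theorems 1 and 2
and Eq.~\eqref{mle}. The proof of Theorem 2 uses three tools. We write $\Po(b)$
for a Poisson variable of mean $b$, and $n\wedge K=\min(n,K)$.

The first tool is the theorem of Liggett, Schonmann and Stacey~\cite{LSS}.
Events indexed by $\Z$ are $D$-dependent if subfamilies at distance greater than
$D$ are independent. For every $D$ and $\zeta>0$ there is $\zeta'>0$ such that
$D$-dependent events of probability at most $\zeta'$ are stochastically
dominated by independent events of probability $\zeta$.

The second is a lattice version of $\Pi_t$, which we call the $(d,b)$ chain. The
variables $Y_\alpha(0)$, $\alpha\in\Z$, are independent $\Po(b)$. Given $Y(t)$,
the $Y_\alpha(t+1)$ are independent $\Po(b\,\phi(k_\alpha))$, where $k_\alpha$
is the sum of $Y(t)$ over $d$ consecutive cells at a fixed offset from $\alpha$.
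Changing the offset merely translates the rows. We have
\begin{equation}\label{chain}
 \theta_t\bigl(\nu b(d-1)\bigr)\le\E\,\phi(k_\alpha)\le
 \theta_t\bigl(\nu b(d+1)\bigr).
\end{equation}
Indeed, stretch $\Pi_t$ by a factor $R$, take $a=\nu bR$, and count its points
in unit cells. For $R=d-1$, all windows $[v,v+R]$ with $v$ in a given cell lie
within the same $d$ cells. For $R=d+1$, they all contain the same $d$ cells.
Induction on $t$ gives the two stochastic inequalities.

The third tool replaces the linearization of the rule. It shows that
Eq.~\eqref{qr} controls the joint effect of several randomly placed defects.

\claim{Lemma}{Assume Eq.~\eqref{qr}. Fix $\x$, $\y$ and a set $I$ of $L$ sites.
Let $j_1,\dots,j_n$ be independent marks, each either a site or blank, with
$\Pr(j_l=j)\le2/(\mu L)$ for every site $j$. Obtain $\y'$ from $\y$ by flipping
the marked sites one after the other. Let $u$ be the fraction of $I$ on which
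$F(\x)$ and $F(\y')$ differ, and let $m_i$ be the number of marks in
$[i,i+r-1]$. Then
\[
 \E\Bigl|\,2u-1+\frac1L\sum_{i\in I}(-1)^{F(\x)_i\oplus F(\y)_i}
 (1-\nu)^{m_i}\Bigr|\le2n\sqrt{2/\mu}\;\frac{\epsilon r}{L}.
\]}

\emph{Proof.} Let $\y^l$ be the configuration after $l$ marks, and let blanks
index zero columns of $B$ and $J$. Define
\[
 H_l=\sum_{i\in I}(-1)^{F(\x)_i\oplus F(\y^l)_i}
 \prod_{l'>l}(1-\nu B_{ij_{l'}}).
\]
The quantity to be bounded is $\E|H_n-H_0|/L$. Flipping $j_l$ multiplies the
sign at site $i$ by $1-2J_{ij_l}(\y^{l-1})$. Hence
\[
 H_l-H_{l-1}=-2\sum_{i\in I}v_i\,[J(\y^{l-1})-\mu B]_{ij_l},
\]
where $|v_i|\le1$, and both $v$ and $\y^{l-1}$ are independent of $j_l$. By
Eq.~\eqref{qr}, the squares of the last sum over all values of $j_l$ add up to
at most $\epsilon^2r^2L$. Its mean square is thus at most
$2\epsilon^2r^2/\mu$. Taking square roots and summing over $l$ proves the
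lemma. \done

\emph{Proof of Theorem 2.} Fix $0<a_-<a<a_+$ and $\eta>0$. We show that, for
large $r$ and small $\epsilon$, uniformly in the rule, the driver and $0<p<1$,
\begin{align}
 r\mu\min(p,q)\ge a\quad&\Longrightarrow\quad
   |2h/q-1|\le1-\theta(a_-)+\eta,\label{low}\\
 r\mu q\le a\quad&\Longrightarrow\quad
   2h/q\le(1+\eta)\,\theta(a_+).\label{up}
\end{align}
These imply the theorem, because $e^\lambda/(r\mu)\to1$ by Eq.~\eqref{mle}. In
particular, Eq.~\eqref{up} gives $h=0$ exactly when $a_+<\kappa$.

Choose a small $\gamma<1/2$ and integers $m\ge1/\gamma$ and $K$ with
$\phi(K)\ge1-\gamma$. Put $c=a/\mu$ and $b_0=c/(2m)=a/(\nu m)$. Constants in
$O(\epsilon)$ depend only on $\mu,a,\gamma,m,K$. Divide $\Z$ into consecutive
cells $I_\alpha$ of $L=\lfloor r/m\rfloor$ sites. For large $r$ we have
$mL\le r\le(m+1)L$. The neighborhood of any site of $I_\alpha$ then contains the
cells $\alpha+1,\dots,\alpha+m-1$ and lies within the cells
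$\alpha,\dots,\alpha+m+1$. Let $u_\alpha(t)=|U(t)\cap I_\alpha|/L$. The expected
density of damage in $I_\alpha$ is $q\,\E u_\alpha(t)$ for $t\ge1$.

We begin with Eq.~\eqref{low}. A variable $\Po(c/r)$ is odd with probability
$\pi_0=(1-e^{-2c/r})/2$, and $\pi_0\le c/r\le\min(p,q)$. We can therefore
generate $\y(t)$ from $\x(t)$ in two stages. First flip each site of $U(t)$ with
probability $(q-\pi_0)/(1-2\pi_0)$, or $1/2$ when $t=0$. Then place $\Po(c/r)$
marks on each site of $U(t)$ and flip once for each mark. The number $n_\alpha$
of marks in $I_\alpha$ is $\Po(cLu_\alpha(t)/r)$. Listed in random order, these
marks are independent and uniform in $U(t)\cap I_\alpha$. Put
\[
 N_\alpha(t)=\begin{cases}n_\alpha\wedge K,&u_\alpha(t)\ge\mu/2,\\
 0,&\text{otherwise,}\end{cases}\qquad
 k_\alpha=\sum_{l=1}^{m-1}N_{\alpha+l}(t),
\]
and call the first $N_\alpha(t)$ marks of the cell active.

Condition on everything up to time $t$ except the positions of the active marks.
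The lemma applies to the at most $(m+2)K$ active marks that can affect
$I_\alpha$, and $m_i\ge k_\alpha$ for $i\in I_\alpha$. Whatever the other flips
are, we obtain
\begin{equation}\label{steplow}
 |2u_\alpha(t+1)-1|\le1-\phi(k_\alpha)+\Delta_\alpha ,
\end{equation}
where $\Delta_\alpha\ge0$ has conditional mean $O(\epsilon)$. Call $\alpha$ bad
if $2u_\alpha(t+1)<(1-\gamma)\phi(k_\alpha)$. This requires $k_\alpha\ge1$ and
$\Delta_\alpha>\gamma\nu$, so it has conditional probability $O(\epsilon)$. The
bad events are conditionally $(m+1)$-dependent. They are thus dominated by
independent events whose probability $\zeta$ tends to zero with $\epsilon$.

If $k_\alpha\ge1$ and $\alpha$ is not bad, then $u_\alpha(t+1)\ge\mu/2$, and the
mean number of new marks in the cell is at least
$(1-\gamma)^2b_0\phi(k_\alpha)$. So $N(t+1)$ conditionally dominates independent
variables that are zero with probability $\zeta$ and are
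$\Po((1-\gamma)^2b_0\phi(k_\alpha))\wedge K$ otherwise. For small $\zeta$ these
in turn dominate
\[
 \Po\bigl((1-\gamma)^3b_0\phi(k_\alpha)\bigr)\wedge K .
\]
This is trivial for $k_\alpha=0$. For $1\le k_\alpha\le mK$ it amounts to
finitely many inequalities between tail probabilities, all strict at $\zeta=0$.

Let $Y$ be the chain with $d=m-1$ and $b=(1-\gamma)^4b_0$. Since $U(0)=\Z$, the
field $N(0)$ dominates $Y(0)\wedge K$. Since
$\phi(k\wedge K)\ge(1-\gamma)\phi(k)$, induction shows that $N(t)$ dominates
$Y(t)\wedge K$ for all $t$. Equation~\eqref{chain} now gives
\[
 \E\,\phi(k_\alpha)\ge(1-\gamma)\,
 \theta\bigl(a(1-\gamma)^4(1-2\gamma)\bigr).
\]
Averaging Eq.~\eqref{steplow}, with $\gamma$ and then $\epsilon$ small, proves
Eq.~\eqref{low}.

We turn to Eq.~\eqref{up}, where $q\le c/r$. For $t\ge1$ we generate the damage
by marks alone, placing $\Po(\tau)$ of them on each site of $U(t)$. Here
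$\tau=-\frac12\ln(1-2q)$, which is at most $\bar\tau=c/[(1-\gamma)r]$ for large
$r$. In each cell with $u_\alpha(t)>0$ we add an independent Poisson number of
blanks, so that the total number $n_\alpha$ of marks has mean
$\bar\tau L\max(u_\alpha(t),\mu/2)$. Listed in random order, the marks are
independent, and each falls on a given site with probability at most
$2/(\mu L)$. This time put
\[
 N_\alpha(t)=n_\alpha\wedge K,\qquad
 k_\alpha=\sum_{l=0}^{m+1}N_{\alpha+l}(t),
\]
and condition on the past up to $U(t)$ and on $N(t)$.

The lists of marks in different cells remain independent. Their conditional mean
lengths are at most $K+2c$, because $n=\Po(b)$ satisfies
$\E(n\mid n\ge K)=b+K\Pr(n=K\mid n\ge K)$. Also
$\phi(m_i)\le\phi(k_\alpha)/(1-\gamma)$ for $i\in I_\alpha$, since either
$m_i\le k_\alpha$ or $k_\alpha\ge K$. Apply the lemma with $\y=\x(t)$ for given
lengths, and then average over the lengths. We get
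\begin{equation}\label{stepup}
 2u_\alpha(t+1)\le\phi(k_\alpha)/(1-\gamma)+\Delta_\alpha ,
\end{equation}
where $\Delta_\alpha\ge0$ again has conditional mean $O(\epsilon)$. If
$k_\alpha=0$, then $u_\alpha(t+1)$ and $N_\alpha(t+1)$ vanish and we take
$\Delta_\alpha=0$. Errors therefore never create damage in a synchronized
region.

Call $\alpha$ bad if $2u_\alpha(t+1)>(1-\gamma)^{-2}\phi(k_\alpha)$. As before,
the bad events are dominated by independent events of small probability $\zeta$.
In a bad cell we use only $N_\alpha(t+1)\le K$. In any other cell the mean number
of new marks is at most $(1-\gamma)^{-3}b_0\phi(k_\alpha)$, blanks included,
because $\phi(k)/2\ge\mu$ for $k\ge1$. Comparing finitely many tail
probabilities once more, $N(t+1)$ is conditionally dominated by independent
variables
\[
 \Po\bigl((1-\gamma)^{-4}b_0\phi(k_\alpha)\bigr)\wedge K .
\]
Let $Y$ be the chain with $d=m+2$ and $b=(1-\gamma)^{-4}b_0$. Since $\phi\le1$,
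the field $N(2)$ is dominated by $Y(0)$, and by induction $N(t+2)$ is dominated
by $Y(t)$. Use Eqs.~\eqref{chain} and \eqref{stepup} together with
$\Pr(k_\alpha\ge1)\le\E\phi(k_\alpha)/\nu$. This yields
\[
 2\,\E u_\alpha(t+3)\le\Bigl[\frac1{1-\gamma}+O(\epsilon)\Bigr]\,
 \theta_t\Bigl(\frac{a(1+3\gamma)}{(1-\gamma)^4}\Bigr),
\]
which proves Eq.~\eqref{up}. \done

We still have to establish Eq.~\eqref{kappa}. We use two facts about site DP
with two parents per site, started from a wet row. The density of wet sites
stays bounded away from zero if the site probability exceeds $3/4$~\cite{Lig},
and its limit tends to one with that probability~\cite{Dur}. Combined with
Ref.~\cite{LSS}, they give the standard block criterion. Suppose that, given the
past, each site with a wet parent fails to be wet with probability at most
$\zeta_D$, and that the failures are $D$-dependent. If $\zeta_D>0$ is small
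enough, depending only on $D$, then every site is wet with probability at least
$1/2$ at all times.

Cut the line into cells of length $1/3$. If cell $\alpha+1$ or $\alpha+2$ meets
$\Pi_t$, the intensity of $\Pi_{t+1}$ is at least $a$ throughout cell $\alpha$.
The occupied cells thus dominate site DP with probability $1-e^{-a/3}$. Since
$\E\,\phi(\Po(b))=1-e^{-\nu b}$, this gives $\kappa\le3\ln4$ and
$\theta(\infty)=1$.

In the other direction, given $\Pi_t$, the number $|\Pi_{t+1}\cap[0,1]|$ is
Poisson. As $\phi(k)\le\nu k$, its mean is at most
$a\sum_{v\in\Pi_t}\max(1-|v-1|,0)$. The function $1-e^{-s}$ is subadditive, and
$\Pi_t$ has density $(a/\nu)\theta_{t-1}$. Therefore
\[
 \theta_{t+1}\le\frac{2a}{\nu}\,\theta_{t-1}\int_0^1(1-e^{-\nu as})\,ds
 =\frac{2(\nu a-1+e^{-\nu a})}{\nu^2}\,\theta_{t-1}.
\]
The factor on the right is less than one at $a=1$, and hence slightly beyond, so
$\kappa>1$. For $\nu=1$ it is still less than one at $a=1.19$.

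The limit $\mu\to0$ follows the usual argument for spread out
models~\cite{spread}. Fix $a>1$, choose $d\ge2$ with $ad>d+1$, and consider the
chain with $b=a/[\nu(d+1)]$. As $\nu\to0$, the field $\nu Y$ follows in
probability, for any fixed number of steps, the map
$g_\alpha'=\frac a{d+1}[1-\exp(-\sum_{l=1}^dg_{\alpha+l})]$. Its linearization
multiplies the mass of a seed by $[ad/(d+1)]^t$ and spreads it over at most $dt$
cells. Each cell feeds at least two adjacent cells. So there are $T$ and a small
$0<g_*<a/(d+1)$ such that the map takes a seed $g_*$ to values above $2g_*$ in
two adjacent cells after $T$ steps. Call a cell wet if $\nu Y_\alpha\ge g_*$.
Initially the cells are independently wet with probability tending to one. By
monotonicity the block criterion, with $D=dT$, applies for small $\nu$.
Equation~\eqref{chain} then gives $\theta(a)>0$, which completes the proof of
Eq.~\eqref{kappa}.

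We now consider totalistic rules, for which $f$ depends only on the sum
$s\in\{0,\dots,r\}$ of the inputs. They form a negligible fraction of all rules,
so Theorem 1 says nothing about them. We call $f$ \emph{$\ell$-balanced} if it
takes each of the values $0$ and $1$ at least $\ell/4$ times on every $\ell$
consecutive values of $s$.

\claim{Theorem 3}{There are absolute constants $A,A'>0$ such that, for every
$\ell$-balanced totalistic rule and every driver, $rp(1-p)\ge A\ell^2$ implies
$h(p)\ge A'(1-p)$. Moreover,
\begin{equation}\label{tot}
 1\le r(1-p_c)\le4A\ell^2 .
\end{equation}}

\emph{Proof.} We compare with DP by blocks, as is done for annihilating particle
systems~\cite{BDD}. Given the past up to $U(t)$, the bits $y_j(t)$ with
$j\in U(t)$ are independent and have variance at least $pq$. We call them free.
Let $n_0=\lceil225\ell^2/(pq)\rceil$, so that $n_0\le226r/A$.

(i) If at least $n_0$ free bits in the neighborhood of site $i$ are left random,
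and all other bits are fixed, then $i\in U(t+1)$ with probability at least
$1/5$. To see this, note that the law $Q$ of the neighborhood sum is log
concave, hence unimodal. By Fourier inversion,
\[
 \max Q\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2n_0pq\sin^2(\omega/2)}\,d\omega
 \le\frac1{\sqrt{n_0pq}}\le\frac1{15\ell}.
\]
Cut $\{0,\dots,r\}$ into intervals of length $\ell$ and a shorter remainder. The
oscillations of $Q$ on the intervals add up to at most $2\max Q$, and the
remainder has mass at most $\ell\max Q$. Each value of $f$ therefore has
probability at least $(1-3\ell\max Q)/4\ge1/5$.

Now take cells $I_\alpha$ of $r-1$ sites. Let $V=U(t)\cap I_\alpha$ have $n$
elements.

(ii) For each of the cells $I_\alpha$ and $I_{\alpha-1}$, the probability that
it contains fewer than $n/10$ sites of $U(t+1)$ is at most $200n_0/n$. We may
assume $n\ge4n_0$. For $I_\alpha$, list $V$ in decreasing order as
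$v_1,v_2,\dots$ and put $i_k=v_k$. For $I_{\alpha-1}$, use increasing order and
put $i_k=v_k-r+1$. In both cases the neighborhood of $i_k$ meets $V$ exactly in
$\{v_1,\dots,v_k\}$. Fix the bits outside $V$, and let $X_k$ indicate that
$i_k\in U(t+1)$. For $k\ge n_0$, let $\bar X_k$ be the mean of $X_k$ given the
bits at $v_1,\dots,v_{k-n_0}$. By (i), $\sum\bar X_k\ge(n-n_0)/5\ge3n/20$. The
differences $X_k-\bar X_k$ are centered, have variance at most $1/4$, and are
orthogonal when their indices differ by at least $n_0$. Their sum has variance
at most $nn_0/2$, and Chebyshev's inequality gives (ii).

(iii) If $n\ge2n_0$, then one of these two cells, determined by $V$, contains at
least $r/20$ sites of $U(t+1)$ with probability at least $1/9$. Indeed, the $r$
neighborhoods that contain a median element of $V$ each contain at least half of
$V$. At least $r/2$ of the corresponding sites lie in one of the two cells. By
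(i), the fraction of these sites that belongs to $U(t+1)$ has mean at least
$1/5$. It is thus at least $1/10$ with probability at least $1/9$.

Choose $T$ with $(8/9)^T\le\zeta_3/2$, where $\zeta_3$ comes from the block
criterion, and put $\delta_0=10^{-3T}/20$. Call a cell wet if it contains at
least $\delta_0r$ sites of $U$. Starting from a wet cell $\alpha$, follow a path
of $3T$ steps, each of which stays in place or moves one cell to the left. For
the first $T$ steps go to the cell given by (iii). Use the remaining $2T$ steps
to reach a prescribed target, either $\alpha-T$ or $\alpha-2T$.

Call a step a loss if the number of sites of $U$ in the current cell drops by a
factor greater than ten. Until the first loss this number is at least
$10^{-3T}\delta_0r$. If $A$ is large, this exceeds $2n_0$, and (ii) bounds the
probability of any loss by
\[
 600\,T\,10^{3T}n_0/(\delta_0r)\le\zeta_3/2 .
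\]
The probability that the first $T$ steps contain neither a loss nor an event of
type (iii) is at most $(8/9)^T$. In all other cases the target is wet.

Given the past, the state of the target $\alpha'$ depends only on the random
choices in cells $\alpha',\dots,\alpha'+3T$. On a sublattice of cells with
spacing $T$ the failures are therefore $3$-dependent. By the block criterion,
every cell is wet with probability at least $1/2$ at all multiples of the time
$3T$. At intermediate times, by (ii), it contains at least $10^{-3T}\delta_0r$
sites of $U$ with probability at least $1/4$. This proves $h\ge A'q$.

If $r\ge4A\ell^2$, the choice $q=2A\ell^2/r$ gives the upper bound in
Eq.~\eqref{tot}. Otherwise that bound is trivial. Finally, every defect needs a
defect in its neighborhood at the previous time. So $\sup_i\Pr(z_i=1)$ is
multiplied by at most $qr$ per step, and $h=0$ for $qr<1$. \done

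By Hoeffding's inequality, all but a fraction $2/r$ of the totalistic rules are
$\lceil16\ln r\rceil$-balanced. For these rules $1-p_c$ lies between $1/r$ and
$O(\ln^2r/r)$. The linear totalistic rule is $2$-balanced, so its threshold
tends to one at the rate $1/r$. This rules out the limiting value $0.825$
extrapolated from simulations in Ref.~\cite{BRE}.

Suppose next that a totalistic rule has at least $\mu_0r>0$ nonzero derivatives
on every neighborhood. The row sums of $J$ give $\mu_0r\le e^\lambda\le r$. No
three consecutive values of $f$ are equal, so the rule is $3$-balanced. Hence,
for every range and every driver,
\[
 \mu_0\,e^{-\lambda}\le1-p_c\le36A\,e^{-\lambda}.
\]
Some assumption on the derivatives is necessary. The rule
$f(s)=\lfloor s/2\rfloor\bmod2$ is also $3$-balanced, and its Jacobian vanishes
at the fixed point $\x=\mathbf0$. For this driver $\lambda=-\infty$, yet
$p_c\ge1-36A/r$. A threshold close to one thus requires neither a positive MLE
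nor a complex driving pattern. This does not conflict with the observations of
Ref.~\cite{BR}, which concern drivers started at random.

In summary, for almost every CA of large range the synchronization threshold is
fixed by the MLE and one percolation constant, and the rescaled distance between
the replicas converges to the order parameter of DP. The same holds for every
quasirandom rule with $0<\mu\le1/2$. The constant always exceeds one, and
Eq.~\eqref{map} for continuous maps is recovered when $r\to\infty$ is followed
by $\mu\to0$.

The exact relation is asymptotic. It does not determine the thresholds for
$r=4,5,6$, nor the critical exponents at fixed $r$. We have not proved that
damage survives for the weakest couplings, $p\le\kappa e^{-\lambda}$, which do
not affect $p_c$ as defined here. For totalistic rules the exact constant
remains open.

\end{document}
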